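\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\mathrm{spec}}

\begin{document}

\title[A short proof of Geck's conjecture]
{A Short Proof of Geck's Conjecture for the Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck conjectured that a weighted Dynkin diagram is special exactly when the degree one part of the graded Chevalley Lie ring carries a unimodular form of the shape $\lambda([x,y])$. Dong and Yang proved this for the classical types by a long case analysis, together with the statement in characteristic $2$ that is needed to define generalized Gelfand-Graev representations. We give a short proof of their theorem, which treats types $B$, $C$ and $D$ together. The form is written as $b\otimes c+c\otimes b$ for two bilinear forms $b,c$ on the natural module. For a special diagram, an explicit $c$ makes it block triangular. For a non-special diagram, a count of linear equations gives a vector in its radical in characteristic $2$.
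\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group over $\kk=\overline{\mathbb F}_p$, defined over a finite field $\mathbb F_q$, with Lie algebra $\g$ and root system $\Phi$. For good $p$, Kawanaka \cite{K} attached a generalized Gelfand-Graev representation (GGGR) of $G(\mathbb F_q)$ to each unipotent class. Geck \cite{G} showed that the construction can be carried out for bad $p$ as well, provided that a certain alternating form is non-degenerate. We begin by recalling this form.

\subsection{}
Let $\Delta$ be the set of weighted Dynkin diagrams, viewed as additive functions $d:\Phi\to\Z$, and let $\Delta_{\spec}$ consist of those belonging to special classes. Choose root vectors $e_\alpha$ from a Chevalley basis of the complex Lie algebra with root system $\Phi$. For $d\in\Delta$ and $i\ne0$, put
\[
\g_{\Z,d}(i)=\bigoplus_{d(\alpha)=i}\Z e_\alpha,\qquad \g_d(i)=\kk\otimes\g_{\Z,d}(i).
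\]
The spaces $\g_d(i)$ are the graded pieces of $\g$, and the bracket $\g_d(1)\times\g_d(1)\to\g_d(2)$ is the reduction of the integral one \cite[Remark 3.7]{G}. A linear form $\lambda$ on $\g_{\Z,d}(2)$, or on $\g_d(2)$, gives an alternating form $\sigma_\lambda(x,y)=\lambda([x,y])$ in degree one, with Gram matrix
\[
\mathscr G_{d,\lambda}=\bigl(\lambda([e_\alpha,e_\beta])\bigr)_{d(\alpha)=d(\beta)=1}.
\]
We agree that an empty matrix has determinant $1$.

Let $\Delta_\kk$ be the set of those $d$ whose unipotent class is the unipotent support of an irreducible representation of $G(\mathbb F_{q^r})$ for some $r$. Geck made two conjectures.

\begin{conjecture}[{\cite[Conjecture 4.9]{G}}]\label{conj-k}
A diagram $d$ lies in $\Delta_\kk$ if and only if $\det\mathscr G_{d,\lambda}\neq0$ for some $\lambda\in\Hom_\kk(\g_d(2),\kk)$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 4.10]{G}}]\label{conj-Z}
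A diagram $d$ is special if and only if $\det\mathscr G_{d,\lambda}=\pm1$ for some $\lambda\in\Hom_\Z(\g_{\Z,d}(2),\Z)$.
\end{conjecture}

Geck settled the exceptional types by computation \cite[Corollary 5.11]{G}. Dong and Yang settled the classical types by means of the following theorem, which is the result reproved here.

\begin{theorem}[{\cite[Theorem 0.8]{DY}}]\label{main}
Let $G$ have type $A_n$, $B_n$, $C_n$ or $D_n$, and let $d\in\Delta$.
\begin{enumerate}
\item If $d$ is special, then $\det\mathscr G_{d,\lambda}=\pm1$ for some $\lambda\in\Hom_\Z(\g_{\Z,d}(2),\Z)$.
\item If $d$ is not special and $p=2$, then $\det\mathscr G_{d,\lambda}=0$ for every $\lambda\in\Hom_\kk(\g_d(2),\kk)$.
\end{enumerate}
\end{theorem}

\subsection{}
The proof in \cite{DY} is the only earlier one that we know. It first reduces to diagrams with weights $0$ and $1$, and treats type $A$ by a combinatorial study of chains of roots. In the other types it brings $\lambda$ into a normal form and analyses the remaining block of the Gram matrix, separately for type $C$, type $B$ and two cases of type $D$. The proof below needs no reduction of $d$, no normal form and no case analysis among $B$, $C$, $D$. From the literature it takes only the list of diagrams, the list of special ones, and the usual Chevalley bases.

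Several of its ideas have earlier sources. The degeneracy of alternating matrices of odd size drives part (2) in \cite[\S 2]{DY} too, and our $\lambda$ in part (1) is of the same kind as the ones chosen there. Describing linear forms on a classical Lie algebra by forms on the natural module follows Lusztig \cite{L} and Xue \cite{X}. The tensor description of $\g_d(1)$ is standard, and the parity that we use to detect non-special diagrams occurs in work on wave-front sets by M{\oe}glin \cite{M} and Jiang, Liu and Savin \cite{JLS}. The count in Lemma \ref{degenerate} is modelled on the use of a destabilizing subrepresentation of a quiver, as in King \cite{Ki}. In type $A$, non-degeneracy in all characteristics is already in Kawanaka's work (see \cite[Remark 3.5]{G}), and we use the familiar centralizer argument.

\subsection{}
Section 1 recalls the classification and computes $\sigma_\lambda$. Section 2 proves two lemmas of linear algebra, one for each part of the theorem. Section 3 treats type $A$, and Section 4 treats types $B$, $C$ and $D$. Section 5 returns to the conjectures.

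\medskip
\noindent Notation: $a\equiv a'$ means congruence modulo $2$. A pairing of free $\Z$-modules of finite rank is \emph{perfect} if its matrix is square with determinant $\pm1$.

\section{Preliminaries}

\subsection{Weighted Dynkin diagrams}
The facts in this subsection are in \cite[Chapter 13]{C2} and \cite[\S\S 5.1, 5.3, 6.3]{CM}. Put $N=n+1,\ 2n+1,\ 2n,\ 2n$ in types $A_n$, $B_n$, $C_n$, $D_n$ respectively. Call a positive integer \emph{paired} if it is even and the type is $B$ or $D$, or if it is odd and the type is $C$. Each $d\in\Delta$ comes from a partition of $N$ in which every paired part has even multiplicity. Let each part $j$ contribute the integers $j-1,j-3,\dots,1-j$, and list all these integers as $\xi_1\ge\dots\ge\xi_N$. In the standard coordinates on $\Phi$, the function $d$ is given by $\varepsilon_s\mapsto\xi_s$. (In type $D$, a partition with only even parts gives a second diagram. It is special and has $\g_{\Z,d}(1)=0$, so we may ignore it.)

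Let $m_j$ be the multiplicity of the part $j$, and let $r_i$ be the number of $s$ with $\xi_s=i$. Then
\begin{equation}\label{ranks}
r_{-i}=r_i=m_{i+1}+m_{i+3}+m_{i+5}+\cdots\qquad(i\ge0).
\end{equation}
In particular $r_i\ge r_{i+2}$ for $i\ge0$, $r_{j-1}-r_{j+1}=m_j$ and $r_0\equiv N$. If $j$ is paired, then $r_{j-1}$ and $r_{j+1}$ are even.

In type $A$ every diagram is special. In the other types, $d$ is special if and only if, for each paired part $j$, the number of larger parts of the opposite parity is odd in type $B$, and even in types $C$ and $D$. By \eqref{ranks}, this says:
\begin{equation}\label{special}
d\text{ is special}\iff r_j\equiv N\text{ for every paired part }j.
\end{equation}

\subsection{Chevalley bases}
Two Chevalley bases differ by signs and by an automorphism that preserves each root space, so we are free to use the usual matrix models \cite[\S 11.2]{C1}. In each of them the Lie algebra acts on the complexification of a graded lattice $L=\bigoplus L_i$, with $\operatorname{rank}L_i=r_i$.

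In type $A$, the lattice $L$ has a basis $v_1,\dots,v_N$ with $\deg v_s=\xi_s$, and the $e_\alpha$ are the off-diagonal matrix units.

In the other types, $L$ has a basis $v_{\pm1},\dots,v_{\pm n}$, together with $v_0$ in type $B$. Here $\deg v_{\pm s}=\pm\xi_s$ and $\deg v_0=0$. Put $\kappa=1$ in types $B,D$ and $\kappa=-1$ in type $C$. The Lie algebra is that of the bilinear form $b$ whose non-zero values on basis vectors are
\[
b(v_s,v_{-s})=1,\quad b(v_{-s},v_s)=\kappa\quad(s>0),\qquad b(v_0,v_0)=2.
\]
For $x,y\in L$, define an element $x\cdot y$ of the Lie algebra by
\[
(x\cdot y)(z)=b(x,z)\,y-\kappa\, b(y,z)\,x .
\]
Then, for every $A$ in the Lie algebra,
\begin{equation}\label{product}
y\cdot x=-\kappa\,x\cdot y,\qquad [A,x\cdot y]=(Ax)\cdot y+x\cdot(Ay).
\end{equation}
Write $\varepsilon_{-s}=-\varepsilon_s$ and $\varepsilon_0=0$. Up to sign, the Chevalley root vectors are $v_s\cdot v_t$ for the roots $\varepsilon_s+\varepsilon_t$ with $s\neq\pm t$, and $\frac12\,v_s\cdot v_s$ for the roots $2\varepsilon_s$ of type $C$.

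\subsection{Gram matrix}\label{gram}
Assume that the type is $B$, $C$ or $D$. Let $R$ be $\Z$ or $\kk$, extend scalars to $R$, and let $\lambda$ be a linear form on $R\otimes\g_{\Z,d}(2)$. Define a second bilinear form $c$ on $L$ by
\[
c(x,y)=\lambda(x\cdot y)\quad(x\in L_i,\ y\in L_{2-i}),\qquad c(L_i,L_k)=0\quad(i+k\ne2).
\]
The list of root vectors shows that
\begin{equation}\label{symmetry}
c(y,x)=-\kappa\,c(x,y),\qquad c(v_s,v_s)\in2R\ \text{ for all }s.
\end{equation}
Conversely, let $c$ be an integral form which pairs $L_i$ only with $L_{2-i}$ and satisfies $c(y,x)=-\kappa\,c(x,y)$ and $c(v_s,v_s)=0$. Then $c$ comes from an integral $\lambda$: set $\lambda(v_s\cdot v_t)=c(v_s,v_t)$, and let $\lambda$ vanish on the long root vectors of type $C$.

Split $L=U\oplus W$ by parity of degree, where $U$ is the odd part in types $B,D$ and the even part in type $C$. Thus, for paired $j$, we have $L_{j\pm1}\subseteq U$ and $L_j\subseteq W$.

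\begin{lemma}\label{tensor}
The map $u\otimes w\mapsto u\cdot w$ identifies $(U\otimes W)_1=\bigoplus_iU_{1-i}\otimes W_i$ with $R\otimes\g_{\Z,d}(1)$, and
\[
\sigma_\lambda(u\otimes w,\,u'\otimes w')=b(u,u')\,c(w,w')+c(u,u')\,b(w,w').
\]
\end{lemma}

\begin{proof}
The roots of degree $1$ are the $\varepsilon_s+\varepsilon_t$ with $\deg v_s+\deg v_t=1$. One of $v_s,v_t$ then lies in $U$ and the other in $W$, which gives the first claim. As $b(U,W)=0$, the operator $u\cdot w$ sends $u'$ to $b(u,u')w$ and sends $w'$ to $-\kappa\, b(w,w')u$. By \eqref{product}, we have over $\Z$
\[
[u\cdot w,\,u'\cdot w']=b(u,u')\,w\cdot w'+b(w,w')\,u\cdot u'.
\]
Now apply $\lambda$.
\end{proof}

\section{Two lemmas on graded bilinear forms}

In this section $X$ and $Y$ are graded free modules of finite rank. Each carries a bilinear form $b$ which pairs degree $i$ only with degree $-i$, and a bilinear form $c$ which pairs degree $i$ only with degree $2-i$. We study the form
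\[
\sigma=b\otimes c+c\otimes b\qquad\text{on}\qquad(X\otimes Y)_1=\bigoplus_iX_{1-i}\otimes Y_i .
\]
Note that interchanging the two tensor factors preserves $\sigma$.

\begin{lemma}\label{perfect}
Let the ground ring be $\Z$. Suppose that $b$ is perfect on $Y$, and that $c:X_{1-i}\times X_{1+i}\to\Z$ is perfect whenever $Y_i\ne0$. Then $\sigma$ is perfect.
\end{lemma}

\begin{proof}
Put $E_i=X_{1-i}\otimes Y_i$, and let the $(i,k)$ block of the matrix of $\sigma$ be its restriction to $E_i\times E_{-k}$. The term $c\otimes b$ contributes only when $k=i$, and the term $b\otimes c$ only when $k=i-2$. So the matrix is block triangular, and each diagonal block is a tensor product of two perfect pairings.
\end{proof}

\begin{lemma}\label{degenerate}
Let the ground ring be a field of characteristic $2$, and let $j\ge1$. Suppose that
\begin{enumerate}
\item $b+c$ is alternating on $Y(j)=Y_{2-j}\oplus Y_{4-j}\oplus\dots\oplus Y_j$, and $\dim Y(j)$ is odd;
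\item $\dim X_i=\dim X_{-i}>\dim X_{j+1}$ for $i=j-1,j-3,\dots,1-j$.
\end{enumerate}
Then $\sigma$ is degenerate.
\end{lemma}

\begin{proof}
By (1), there is a non-zero $w\in Y(j)$ with $(b+c)(w,Y(j))=0$. Let $w_k$, for $k\in\Z$, be its homogeneous components. Then
\begin{equation}\label{radical}
c(w_k,z)=b(w_{k-2},z)\qquad\text{for all }k\ne j+2\text{ and }z\in Y_{2-k}.
\end{equation}
Indeed, for $k=2-j,4-j,\dots,j$ we have $z\in Y(j)$, and for all other $k\neq j+2$ we have $w_k=w_{k-2}=0$.

Let $I=\{k\mid w_k\ne0\}$ and $k_0=\min I$. We look for a vector in the radical of $\sigma$ of the form
\[
x=\sum_{k\in I}u_k\otimes w_k,\qquad u_k\in X_{1-k}.
\]
Put $u_k=0$ for $k\notin I$. For any $k\in\Z$, $y\in X_{k-1}$ and $z\in Y_{2-k}$,
\begin{align*}
\sigma(x,y\otimes z)&=b(u_k,y)\,c(w_k,z)+c(u_{k-2},y)\,b(w_{k-2},z)\\
&=\bigl(b(u_k,y)+c(u_{k-2},y)\bigr)\,b(w_{k-2},z).
\end{align*}
The second equality follows from \eqref{radical} if $k\ne j+2$, and from $u_{j+2}=0$ if $k=j+2$. If $k\ne j+2$ and $b(w_{k-2},z)\ne0$, then $k-2\in I$, and also $k\in I$ by \eqref{radical}; hence $k\in I\setminus\{k_0\}$. So $x$ lies in the radical as soon as
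\[
b(u_k,\cdot)+c(u_{k-2},\cdot)=0\ \text{ on }X_{k-1}\qquad\text{for each }k\in(I\setminus\{k_0\})\cup\{j+2\}.
\]
This is a homogeneous linear system with
\[
\sum_{k\in I}\dim X_{1-k}\ \text{ unknowns}\quad\text{and}\quad
\sum_{k\in I\setminus\{k_0\}}\dim X_{k-1}+\dim X_{j+1}\ \text{ equations}.
\]
By (2), the first number exceeds the second by $\dim X_{1-k_0}-\dim X_{j+1}>0$. Thus there is a non-zero solution. It gives $x\ne0$, because the terms $u_k\otimes w_k$ lie in different summands and $w_k\ne0$ for $k\in I$.
\end{proof}

\section{Type $A$}

Only part (1) of Theorem \ref{main} needs proof. Name the basis vectors of $L_i$ as $v_{i,a}$ with $1\le a\le r_i$. Define $f\in\operatorname{End}(L)$ by $fv_{i,a}=v_{i-2,a}$ if $a\le r_{i-2}$, and $fv_{i,a}=0$ otherwise. By \eqref{ranks}, the following hold over any field:
\begin{enumerate}
\item[(a)] $f^j$ is injective on $L_j$, since $f^jv_{j,a}=v_{-j,a}$;
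\item[(b)] $L$ is generated under $f$ by the vectors $v=v_{j-1,a}$ with $j\ge1$ and $r_{j+1}<a\le r_{j-1}$, and these satisfy $f^jv=0$.
\end{enumerate}
Take $\lambda(y)=\tr(fy)$, so that $\sigma_\lambda(x,y)=\tr([f,x]y)$. Reduce modulo any prime, and let $x$ lie in the radical of $\sigma_\lambda$. The trace form pairs the endomorphisms of degree $-1$ non-degenerately with those of degree $1$, so $[f,x]=0$. For $v$ as in (b), we get $xv\in L_j$ and $f^jxv=xf^jv=0$. Hence $xv=0$ by (a), and therefore $x=0$. So no prime divides $\det\mathscr G_{d,\lambda}$, which must be $\pm1$. \qed

\section{Types $B$, $C$ and $D$}

By Lemma \ref{tensor}, $\sigma_\lambda$ is the form $\sigma$ of Section 2 on $(U\otimes W)_1$.

\subsection{Proof of Theorem \ref{main} (1)}
Let $d$ be special. Rename the basis vectors of $L_i$ as $v_{i,a}$ with $1\le a\le r_i$, in such a way that $b$ is given by
\[
b(v_{i,a},v_{-i,a})=1\quad(i>0),\qquad b(v_{0,a},v_{0,a+1})=1\quad(a\equiv N+1),
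\]
and, in type $B$, by $b(v_{0,1},v_{0,1})=2$. Define $c$ by
\[
c(v_{i+2,a},v_{-i,a})=1\quad(i\ge0),\qquad c(v_{1,a},v_{1,a+1})=1\quad(a\text{ odd}).
\]
These formulas apply whenever both vectors exist. The values with the arguments exchanged are given by the symmetry of $b$ and by \eqref{symmetry}, and all other values on basis vectors are zero. By \S\ref{gram}, $c$ comes from an integral $\lambda$.

For each paired part $j$, put
\begin{align*}
U^j&=\langle v_{i,a}\in U\mid r_{j+1}<a\le r_{j-1}\rangle,\\
W^{>j}&=\langle v_{i,a}\in W\mid a\le r_j\rangle,\qquad
W^{<j}=\langle v_{i,a}\in W\mid a>r_j\rangle .
\end{align*}
(These account for the parts equal to $j$, and for the larger and the smaller parts of the opposite parity.) The forms $b$ and $c$ link different second indices only in pairs $a,a+1$, where $a$ is odd in $U$ and $a\equiv N+1$ in $W$. Now $r_{j\pm1}$ is even, and $r_j\equiv N$ by \eqref{special}, so no such pair is separated. Thus $U=\bigoplus_jU^j$ and $W=W^{>j}\oplus W^{<j}$ are orthogonal decompositions for both forms. Consequently
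\begin{equation}\label{sum}
(U\otimes W)_1=\bigoplus_j\Bigl((U^j\otimes W^{>j})_1\oplus(U^j\otimes W^{<j})_1\Bigr)
\end{equation}
is orthogonal for $\sigma_\lambda$. We note three properties of the pieces.
\begin{enumerate}
\item[(a)] \emph{$U^j$ lies in degrees $|i|\le j-1$, and $W^{<j}$ in degrees $|i|\le j-2$.} This follows from \eqref{ranks}.
\item[(b)] \emph{$b$ is perfect on $U^j$ and on $W^{<j}$.} Each basis vector is paired by $b$ with exactly one other, which lies in the same piece, and the value is $\pm1$. The only exception is $v_{0,1}$ in type $B$, and this vector lies in $W^{>j}$ because $r_j$ is then odd.
\item[(c)] \emph{$c$ is perfect on $W^{>j}_{1-i}\times W^{>j}_{1+i}$ for $|i|\le j-1$, and on $U^j_{1-i}\times U^j_{1+i}$ for $|i|\le j-2$.} For $i$ of the relevant parity, \eqref{ranks} gives $r_{1\pm i}\ge r_j$ in the first case and $r_{1\pm i}\ge r_{j-1}$ in the second. So $a$ runs through the whole defining interval in both degrees. For $i\ne0$ the matrix of $c$ is plus or minus the identity. For $i=0$ it is a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-\kappa&0\end{smallmatrix}\right)$, since the bounds of the interval are even. (If degree $1$ occurs in $W$, then the type is $C$ and $r_j\equiv N\equiv0$.)
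\end{enumerate}
Hence Lemma \ref{perfect} applies to $(X,Y)=(W^{>j},U^j)$ and to $(X,Y)=(U^j,W^{<j})$. So $\sigma_\lambda$ is perfect on every summand of \eqref{sum}, and $\det\mathscr G_{d,\lambda}=\pm1$. \qed

\subsection{Proof of Theorem \ref{main} (2)}
Let $p=2$, let $d$ be non-special, and let $\lambda\in\Hom_\kk(\g_d(2),\kk)$ be arbitrary. By \eqref{special}, there is a paired part $j$ with $r_j\not\equiv N$. We check the hypotheses of Lemma \ref{degenerate} for $(X,Y)=(U,W)$.

Over $\kk$, the matrices of $b$ and $c$ are symmetric with zero diagonal, by the definition of $b$ and by \eqref{symmetry}. So $b+c$ is alternating. Next,
\[
\dim W(j)=r_j+(r_{j-2}+r_{j-4}+\dots+r_{2-j}).
\]
Since $r_i=r_{-i}$, the bracket is congruent to $r_0\equiv N$ if $j$ is even. If $j$ is odd, the bracket is even, and so is $N$, as the type is $C$. Thus $\dim W(j)\equiv r_j+N$ is odd. Finally, for $i=j-1,j-3,\dots,1-j$ we have
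\[
r_i=r_{-i}\ge r_{j-1}=r_{j+1}+m_j>r_{j+1}.
\]
Lemma \ref{degenerate} now shows that $\det\mathscr G_{d,\lambda}=0$. \qed

\section{Final remarks}

The two conjectures follow from Theorem \ref{main} in the classical types, as in \cite{DY}. An integral $\lambda$ with $\det\mathscr G_{d,\lambda}=\pm1$ stays non-degenerate modulo $2$, so the two parts of the theorem together give Conjecture \ref{conj-Z}. Conjecture \ref{conj-k} is known for good $p$ \cite[Remarks 3.5, 4.2]{G}. For $p=2$ in types $B$, $C$, $D$ one has $\Delta_\kk=\Delta_{\spec}$ by \cite[Proposition 4.3]{G}, and the theorem applies. The argument given here uses the natural module throughout, and it does not replace Geck's computations in the exceptional types.

\end{document}
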